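\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ORS}{\mathsf{ORS}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}

\title{Fully Dynamic Matching via\\ Ruzsa--Szemer\'edi Graphs of a Single Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
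\maketitle

\begin{abstract}
Assadi, Khanna, and Kiss [SODA'25] maintain a $(1-\eps)$-approximate maximum matching of a fully dynamic graph in $n^{o(1)}\cdot\ORS(n)$ amortized time, where $\ORS(n)$ is the largest number of linear-size matchings in an ordered Ruzsa--Szemer\'edi graph. Here the meaning of ``linear'' depends on the $o(1)$. Even after later improvements, an overhead of $n^{1/k}$ requires bounding graphs whose matchings have size only $\poly(\eps)\cdot n/15^k$. An update time of $n^{o(1)}$ therefore follows only if these graphs are sparse for \emph{every} linear matching size.

\paragraph{Our results.} We give a randomized algorithm for general graphs, against an adaptive adversary, with amortized update time
\[
\poly(\log n/\eps)\cdot\min_{1\le k\le\log n}\; n^{\frac1{k+1}}\cdot\ORS\big(n,\Omega(\eps n/k)\big)^{\frac{k}{k+1}},
\]
where the second argument is the size of the matchings. The loss in this size is now linear in $k$ rather than exponential, and it is linear in $\eps$.

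We then show that one matching size controls all others. Fix \emph{any one} $c<1/4$, and suppose that ordinary Ruzsa--Szemer\'edi graphs on $N$ vertices have at most $N^{\alpha}$ induced matchings of size $cN$. Then, for every fixed $\eps$, our update time is $n^{O(\sqrt{\alpha/\eps})}$. The reduction behind this is false at $c=1/4$, so it covers the whole possible range.
\end{abstract}

\section{Introduction}

In the fully dynamic matching problem, an adversary inserts and deletes edges of an $n$-vertex graph, and the algorithm must hold the edges of a $(1-\eps)$-approximate maximum matching at all times. Periodic recomputation takes $O_\eps(n)$ time per update~\cite{GP13}, and the best unconditional improvement is by a factor $2^{\Omega(\sqrt{\log n})}$~\cite{Liu24}. Behnezhad and Ghafari~\cite{BG24} discovered that much faster algorithms exist if a certain variant of Ruzsa--Szemer\'edi graphs~\cite{RS78} is always sparse.

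\begin{definition}[\cite{RS78,BG24}]
Let the edges of a graph be partitioned into matchings $M_1,\dots,M_t$. It is an \textbf{RS graph} if, for all $j\ne i$, no edge of $M_j$ has both endpoints in $V(M_i)$. It is an \textbf{ordered RS (ORS) graph} if this holds for all $j>i$. For real $r>0$, we write $\RS(n,r)$ and $\ORS(n,r)$ for the largest possible $t$ when there are $n$ vertices and each matching has at least $r$ edges. We call $r/n$ the \textbf{density} of the matchings.
\end{definition}

For every fixed $\delta\in(0,1/4)$, it is known that
\begin{equation}\label{eq:known}
n^{\Omega_\delta(1/\log\log n)}\le\RS(n,\delta n)\le\ORS(n,\delta n)=o(n);
\end{equation}
see~\cite{FLN02,GKK12} for the lower bound and~\cite{BG24} for the upper bound. At density $1/4$ the behavior changes: $\RS(n,n/4)=O(\log n)$~\cite{FHS17}.

The algorithm of~\cite{BG24} has update time $O(\sqrt{n^{1+\eps}\cdot\ORS(n,\Theta_\eps(n))})$. Assadi, Khanna, and Kiss~\cite{AKK25} improved this to $n^{o(1)}\cdot\ORS(n,\Theta_\eps(n))$ by a recursion of depth $k$. Mitrovi\'c and Sheu~\cite{MS25} made the dependence on $\eps$ polynomial in general graphs, obtaining
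\begin{equation}\label{eq:prior}
\eps^{-O(k)}\cdot n^{10/15^k}\cdot n^{\frac1{k+1}}\cdot\ORS\Big(n,\frac{\poly(\eps)}{15^k}\cdot n\Big)^{\frac k{k+1}}.
\end{equation}
Pratt~\cite{Pra26} showed that ORS graphs can be traded for RS graphs, at the price of a further decrease in density. To our knowledge these are the strongest results of this type. They yield $n^{o(1)}$ update time if $\RS(n,\delta n)=n^{o(1)}$ for \emph{all} constants $\delta>0$, a hypothesis that becomes more demanding as $\delta$ decreases.

\subsection{Our Contribution}

Our first result replaces the density $\poly(\eps)/15^k$ in~\eqref{eq:prior} by $\Omega(\eps/k)$, and the first two factors by a polynomial in $\log n/\eps$ that does not depend on $k$.

\begin{result}[Theorem~\ref{thm:main}]\label{res:alg}
A $(1-\eps)$-approximate maximum matching of a fully dynamic general graph can be maintained in amortized update time
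\[
\poly(\log n/\eps)\cdot\min_{1\le k\le\log n}\;n^{\frac1{k+1}}\cdot\ORS\big(n,\Omega(\eps n/k)\big)^{\frac k{k+1}},
\]
with high probability against an adaptive adversary. The algorithm needs to know neither the function $\ORS$ nor the best $k$.
\end{result}

For example, fix $\gamma\in(0,1)$ and take $k=\Theta(\log\log n/\gamma)$. By~\eqref{eq:known} the overhead is then absorbed, and the update time is $\poly(1/\eps)\cdot\ORS(n,\Omega(\gamma\eps n/\log\log n))^{1+\gamma}$. The same choice of $k$ in~\eqref{eq:prior} gives density $1/\poly\log n$.

Our second result is combinatorial. It raises an arbitrarily small density almost to $1/4$, keeping all the matchings, with a polynomial increase in the number of vertices.

\begin{result}[Theorem~\ref{thm:amp}]\label{res:amp}
Fix $c<1/4$. For all $n$ and $\delta$ there is an $N\le n^{O(1/\delta)}$ with $\RS(N,cN)\ge\ORS(n,\delta n)$.
\end{result}

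Hence $\RS(n,cn)=n^{o(1)}$ holds either for all $c\in(0,1/4)$ or for none. Result~\ref{res:amp} is false for $c=1/4$, by~\eqref{eq:known} and~\cite{FHS17}. Together, the two results bound the update time in terms of one exponent, which refers to neither $\eps$ nor $k$ nor an ordering.

\begin{result}[Corollary~\ref{cor:single}]\label{res:single}
Fix any $c<1/4$. If $\RS(N,cN)\le N^\alpha$ for all $N\ge n$, then the update time is $n^{O(\sqrt{\alpha/\eps})}\cdot\poly(\log n/\eps)$.
\end{result}

Thus the single bound $\RS(N,0.249N)=N^{o(1)}$ would give $n^{o(1)}$ update time for every fixed $\eps$. If the lower bound in~\eqref{eq:known} is tight at even one density, the update time is $n^{O(1/\sqrt{\eps\log\log n})}$. The $n^{o(1)}$ conclusion extends to polynomially bounded weights through the reduction of Chen~\cite{Che26}.

Reaching density almost $1/4$ also links the problem to the $2/3$ barrier in communication complexity. Goel, Kapralov, and Khanna~\cite{GKK12} showed that a balanced bipartite RS graph with $N$ vertices and $t$ matchings of density $1/4-\eta$ forces one-way protocols for $(2/3+O(\eta))$-approximate matching on $O(N)$ vertices to send $\Omega_\eta(Nt)$ bits. The graphs of Result~\ref{res:amp} have this form. So \emph{any one-way protocol that beats $2/3$ by a constant with $n^{1+o(1)}$ bits implies that $(1-\eps)$-approximate dynamic matching has $n^{o(1)}$ update time, for every fixed $\eps$.}

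\paragraph{What remains open.} We do not improve the unconditional bound of~\cite{Liu24}. We also do not obtain the update time $\poly(\log n/\eps)\cdot\ORS(n,\Omega(\eps n))$, which would remove $k$ from Result~\ref{res:alg} and the square root from Result~\ref{res:single}.

\subsection{Our Approach at a High Level}

\paragraph{The approach of~\cite{AKK25}.} That algorithm reduces the problem to finding constant-factor matchings in induced subgraphs. It handles old edges with a sublinear-time routine and recent edges recursively. A promised matching may be split among the pieces, so each level of recursion divides the promise by a constant. This is the source of the $15^k$.

\paragraph{Our algorithm.} We use neither recursion nor boosting. Edges are grouped by age into levels, as in the method of Bentley and Saxe~\cite{BS80}, and each level only loses edges until it is rebuilt. We sample edges from all levels and compute a matching of the sample together with a Tutte--Berge certificate. If no level has a matching of size about $\eps\mu/k$ that escapes the certificate, where $\mu$ is the maximum matching size, then our matching is good for the whole graph. Otherwise we scan an offending level and double the sampling probability of its escaping edges. The errors of the levels add up, so we lose only a factor $k$.

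Doubling the weights of violated constraints is due to Clarkson~\cite{Cla95} and was applied to streaming matching by Assadi~\cite{Ass24}; see also~\cite{BGS20}. Here the weights persist across updates, and a sublinear-time test lets us skip almost all scans. An edge is doubled only $O(\log n)$ times, so many scans of one level would produce an ORS graph with many matchings.

\paragraph{Our amplification.} An induced matching defines a $0/1$ labeling of the vertices that increases along its own edges and along no others. This is the link to monotonicity testing used in~\cite{FLN02}. Applying a \emph{monotone} Boolean function to the labels of a tuple of vertices preserves this property. If the function is also \emph{noise sensitive}~\cite{BKS99}, then the few coordinates that the matching can move suffice to pair almost all of its zeros with its ones. The use of such functions is modeled on O'Donnell's hardness amplification within NP~\cite{OD04}.

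\section{Preliminaries}

\subsection{Basic Notation}

Logarithms are base $2$, and $n\ge2$. We write $\mu(\cdot)$ for the maximum matching size of a graph or an edge set. ``With high probability'' means with probability $1-n^{-a}$ for any desired constant $a$. Update sequences start from the empty graph and have length $\poly(n)$. The adversary may see all random bits used so far. Edge sets are kept in search trees, and also in arrays when we sample from them, at a cost of $O(\log n)$ per operation. We assume $\eps\ge1/n$, since otherwise $\poly(1/\eps)$ time suffices to recompute a maximum matching.

A \textbf{cover} $\CC=(S,\mathcal P)$ consists of a vertex set $S$ and a partition $\mathcal P$ of the other vertices. Its value is $\val(\CC)=|S|+\sum_{K\in\mathcal P}\lfloor|K|/2\rfloor$. A pair of vertices \textbf{escapes} $\CC$ if they lie in two different parts of $\mathcal P$, and $\Esc(\CC)$ is the set of these pairs. An edge that does not escape touches $S$ or lies inside a part. So every edge set $E$ satisfies
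\begin{equation}\label{eq:cover}
\mu(E)\le\val(\CC)+\mu(E\cap\Esc(\CC)).
\end{equation}

\subsection{Tools from Prior Work}

We use the dual solution computed by the algorithm of Duan and Pettie, specialized to unit weights.

\begin{proposition}[{\cite[Section 3]{DP14}}]\label{prop:dp}
Given a graph with $N$ vertices and $m$ edges and $\xi\in(0,1/2)$, one can compute in $(N+m)\cdot\poly(1/\xi)$ time a matching $M$, a laminar family of blossoms of $M$, and values $y(v)\ge0$ on vertices and $z(B)\ge0$ on these blossoms, as follows. With $yz(uv):=y(u)+y(v)+\sum_{B\ni u,v}z(B)$,
\begin{enumerate}
\item $yz(e)\ge1-\xi$ for every edge $e$;
\item $yz(e)\le1+\xi$ for every edge of $M$ and every blossom edge;
\item $y(v)=0$ for every unmatched vertex $v$.
\end{enumerate}
\end{proposition}

We recall two standard properties of a blossom $B$. First, $|B|$ is odd and $M$ has $(|B|-1)/2$ edges inside $B$. Second, for every $v\in B$, the blossom edges of $B$ contain a perfect matching of $B\setminus\{v\}$ that has $(|B'|-1)/2$ edges inside each blossom $B'\subseteq B$ of the family.

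\begin{proposition}[\cite{Beh21}]\label{prop:est}
Given adjacency-matrix access to a graph $G$ on $N\le n$ vertices and $\eta\in(0,1)$, one can compute in $N\cdot\poly(\log n/\eta)$ time a number $\tilde\mu$ that, with high probability, satisfies $\mu(G)/2-\eta N\le\tilde\mu\le\mu(G)$.
\end{proposition}

(When $N$ is much smaller than $n$, take the median of $O(\log n)$ runs.)

\begin{proposition}[Harris~\cite{Har60}]\label{prop:harris}
If $Y,Y'\subseteq\{0,1\}^m$ are closed upwards, then $|Y\cap Y'|\ge|Y|\,|Y'|/2^m$.
\end{proposition}

\subsection{An Auxiliary Lemma on Covers and ORS Graphs}

Subsampling is the usual way to turn nearly induced matchings into induced ones~\cite{GKK12,BG24,AKK25}. We combine it with hashing, so that the resulting density depends on the value of the covers and not on the number of vertices.

\begin{lemma}\label{lem:ors}
Let $b,L\ge1$ be integers and $0<r\le b$. Let $\CC_1,\dots,\CC_t$ be covers of value at most $2b$ on a set of at most $n$ vertices. Suppose that each $\Esc(\CC_i)$ contains a matching $P_i$ of size at least $r$, every edge of which escapes at most $L$ of $\CC_1,\dots,\CC_{i-1}$. Then
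\[
t\le256L\cdot\ORS\big(n,\;rn/(2^{13}b)\big).
\]
\end{lemma}

\begin{proof}
Trim each $P_i$ to $\lceil r\rceil\le b$ edges and orient its edges arbitrarily. Let $Z_i$ be the set of vertices that are not singleton parts of $\CC_i$. Then $|Z_i|\le3\val(\CC_i)\le6b$. Make the following independent random choices:
\begin{itemize}
\item put each vertex in one of $32b$ buckets, of which $16b$ are \emph{left} and $16b$ are \emph{right};
\item for each $i$, color each non-singleton part of $\CC_i$ left or right;
\item \emph{select} each index $i$ with probability $1/(2L)$.
\end{itemize}
An edge $(u,v)\in P_i$ \emph{survives} if:
\begin{enumerate}
\item[(a)] $u$ is in a left bucket and $v$ is in a right bucket;
\item[(b)] no other vertex of $Z_i\cup V(P_i)$ is in either of these two buckets;
\item[(c)] in $\CC_i$, the part of $u$ is a singleton or colored left, and the part of $v$ is a singleton or colored right;
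\item[(d)] it escapes no selected $\CC_j$ with $j<i$.
\end{enumerate}
Event (a) has probability $1/4$. Given (a), event (b) fails with probability at most $8b/(16b)=1/2$. Events (c) and (d) are independent of these and of each other, and have probability at least $1/4$ and $1/2$. So each edge survives with probability at least $1/64$. Hence, with probability at least $1/128$, at least $r/128$ edges of $P_i$ survive, and this is independent of whether $i$ is selected. Fix an outcome in which at least $t/(256L)$ selected indices have this many survivors. For each such $i$, let $M_i$ be the image of the survivors on the buckets. It is a matching by (b).

Consider two such indices $j<i$. Suppose that a survivor $(u,v)\in P_i$ has both of its buckets in $V(M_j)$. By (b) for $j$, either $u\notin Z_j$ or $u$ is the left endpoint of a survivor of $P_j$. In both cases $u$ lies in a part of $\CC_j$ that is a singleton or colored left. Likewise, $v$ lies in a part that is a singleton or colored right. Since $u\ne v$, these parts differ. So $uv$ escapes $\CC_j$, contradicting (d).

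The matchings $M_i$ thus form an ORS graph on the $n'\le\min(32b,n)$ nonempty buckets. Take $\lfloor n/n'\rfloor\ge n/(64b)$ disjoint copies of it, and unite the copies of each $M_i$. The resulting matchings have at least $rn/(2^{13}b)$ edges.
\end{proof}

\section{A Near-Linear Time Algorithm for Matchings with Covers}

Lemma~\ref{lem:ors} needs integral covers, whereas Proposition~\ref{prop:dp} returns a fractional dual. In this section we round it. Dissolving large blossoms is a standard step (compare~\cite{AG14}). The additional point is that the dual is almost constant on each small blossom, so that one threshold suffices.

\begin{lemma}\label{lem:static}
Given a graph $H$ with $N\le n$ vertices and $m$ edges and $\eps\in(0,1)$, one can compute in $(N+m)\cdot\poly(\log n/\eps)$ time a matching $M$ of $H$ and a cover $\CC$ such that no edge of $H$ escapes $\CC$ and $\val(\CC)\le(1+\eps)|M|$.
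\end{lemma}

Let $\lambda=\lceil16/\eps\rceil$ and apply Proposition~\ref{prop:dp} with $\xi=\lambda^{-2}$. A blossom is \emph{large} if it has more than $\lambda$ vertices, and \emph{small} otherwise. The \textbf{units} are the maximal small blossoms, together with the singletons of vertices in no small blossom. They partition the vertices, and each large blossom is a union of units. For a vertex $v$ and a unit $K$, put
\[
p(v)=y(v)+\frac12\sum_{\text{large }B\ni v}z(B),\qquad p(K)=\max_{v\in K}p(v).
\]

\begin{claim}\label{clm:units}
An edge $uv$ between different units has $p(u)+p(v)\ge1-\xi$. The values of $p$ within a unit $K$ differ by at most $\xi(|K|-1)$. If $|K|>1$, then $p(K)\le1/2+1/\lambda$.
\end{claim}

\begin{proof}
If $u$ and $v$ are in different units, every blossom containing both is large. So $p(u)+p(v)\ge yz(uv)\ge1-\xi$.

Now let $|K|>1$ and $v\in K$. Sum $yz$ over the perfect matching of $K\setminus\{v\}$ described after Proposition~\ref{prop:dp}. The sum is
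\[
-y(v)+\sum_{u\in K}y(u)+\sum_{B\subseteq K}z(B)\frac{|B|-1}2+\sum_{B\supsetneq K}z(B)\frac{|K|-1}2,
\]
in which only the first term depends on $v$. It also lies in $(1\pm\xi)(|K|-1)/2$. So $y$ varies by at most $\xi(|K|-1)$ on $K$, and $p-y$ is constant on $K$. Finally, a blossom edge $uv$ of $K$ has $p(u)+p(v)\le yz(uv)\le1+\xi$. Hence $p(K)\le(1+\xi)/2+\xi(\lambda-1)\le1/2+1/\lambda$.
\end{proof}

Let $M'$ consist of the edges of $M$ between different units, so that $|M|=|M'|+\sum_K(|K|-1)/2$.

\begin{claim}\label{clm:sum}
$\sum_Kp(K)\le|M'|+3|M|/\lambda$.
\end{claim}

\begin{proof}
Each unit $K$ has exactly one vertex $v_K$ that is not matched inside $K$. It is either an endpoint of an edge of $M'$ or unmatched, in which case $y(v_K)=0$. A large blossom containing $j$ edges of $M'$ consists of $2j+1$ units. Therefore
\[
\sum_Kp(v_K)=\sum_{e\in M'}yz(e)+\frac12\sum_{\text{large }B}z(B)\le(1+\xi)|M'|+\frac{2|M|}\lambda.
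\]
The inequality uses $\sum_Bz(B)(|B|-1)/2\le\sum_{e\in M}yz(e)\le2|M|$. By Claim~\ref{clm:units}, replacing each $p(v_K)$ by $p(K)$ adds at most $2\xi(|M|-|M'|)$. The claim follows since $2\xi\le1/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $\theta_0=1/2-2/\lambda$ and $\theta\in(0,\theta_0]$. Call a unit \emph{low} if $p(K)<\theta$ and \emph{high} if $p(K)\ge1-\xi-\theta$. No unit is both, and high units are singletons by Claim~\ref{clm:units}. Let $S$ be the union of the high units. Make each low unit a part, and put all remaining vertices in one part. An edge leaving a low unit ends in $S$ by Claim~\ref{clm:units}, so no edge escapes. The value of this cover is at most
\begin{equation}\label{eq:value}
\sum_K\Big(\frac{|K|-1}2+\frac12\mathbf 1[\theta\le p(K)]+\frac12\mathbf 1[\theta\ge1-\xi-p(K)]\Big).
\end{equation}
Choose $\theta$ uniformly. As $2\theta_0\le1-\xi$, the two indicators have expectations at most $\min(p(K),\theta_0)/\theta_0$ and $\max(p(K)-\theta_0,0)/\theta_0$. These add up to $p(K)/\theta_0$. By Claim~\ref{clm:sum}, the expectation of~\eqref{eq:value} is at most
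\[
|M|-|M'|+\frac{|M'|+3|M|/\lambda}{1-4/\lambda}\le\frac{1+3/\lambda}{1-4/\lambda}\,|M|\le(1+\eps)|M|.
\]
The expression~\eqref{eq:value} changes at only $O(N)$ values of $\theta$, so we can minimize it by sorting.
\end{proof}

\section{An Intermediate Dynamic Problem}

The main work is to solve the following problem, in which the matching size is capped and the number of vertices is comparable to the cap.

\begin{problem}\label{prob}
We are given $\eps\in(0,1)$ and integers $b\le N\le n$ with $2\le N\le64b/\eps$. An $N$-vertex graph $G$ starts empty and is updated in \textbf{chunks} of $s:=\lceil\eps b\rceil$ updates, some of which may do nothing. After each chunk, return a matching of $G$ of size at least $\min(\mu(G),b)-2\eps b$.
\end{problem}

\begin{lemma}\label{lem:key}
Let $\Gamma_k:=\ORS(n,\eps n/(2^{15}k))$. With high probability, Problem~\ref{prob} can be solved in amortized update time
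\[
\poly(\log n/\eps)\cdot\min_{1\le k\le\log n}n^{\frac1{k+1}}\,\Gamma_k^{\frac k{k+1}}.
\]
\end{lemma}

We first describe an algorithm that is given $k$ and a budget $T$, and may abort if $T$ is too small. We then remove the need for these parameters.

\subsection{The Algorithm for Given Parameters}

For integers $1\le k\le\log n$ and $T\ge1$, set
\[
L=\lceil2\log N\rceil,\qquad r=\frac{\eps b}{4k},\qquad R=\Big\lceil\Big(\frac{N^2}{sT}\Big)^{\frac1{k+1}}\Big\rceil,\qquad W_j=TR^j\quad(1\le j\le k+1).
\]
The edges of $G$ are partitioned into \textbf{levels} $E_0,\dots,E_k$. Each edge in a level $j\ge1$ has a weight $w(e)\in\{2^{-L},\dots,1/2,1\}$.

To \textbf{sample} a level $j\ge1$, do the following for each $i\in\{0,\dots,L\}$. Cut the array of its edges of weight $2^{-i}$ into blocks of $2^i$ positions, padding the last block with blanks, and pick one uniformly random position in each block. This makes at most $w(E_j)+L+1$ picks, and it includes every edge of weight $1$. A set $F\subseteq E_j$ is missed with probability
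\begin{equation}\label{eq:miss}
\prod_{\text{blocks }D}\big(1-w(F\cap D)\big)\le e^{-w(F)}.
\end{equation}

\begin{algo}\label{alg}
Add inserted edges to $E_0$, and remove deleted edges from their level. After the $x$-th chunk:
\begin{enumerate}
\item If $W_1$ divides $x$, let $j\le k$ be the largest index with $W_j\mid x$. Move $E_0,\dots,E_{j-1}$ into $E_j$ and reset all weights in $E_j$ to $2^{-L}$. This starts a new \textbf{life} of level $j$, which lasts for $W_j$ chunks.
\item Repeat the following \textbf{round} with fresh randomness:
\begin{enumerate}
\item Let $H$ consist of $E_0$ and a sample of each other level. Apply Lemma~\ref{lem:static} to $H$ to get $M$ and $\CC$. If $|M|\ge b$, return $M$.
\item For each $j\ge1$, apply Proposition~\ref{prop:est} with $\eta=r/N$ to $E_j\cap\Esc(\CC)$ to get $\tilde\mu_j$. If all $\tilde\mu_j<r$, return $M$.
\item Choose $j$ with $\tilde\mu_j\ge r$. If level $j$ was already scanned $T$ times in its current life, \textbf{abort}. Otherwise \textbf{scan} it: double the weight of each edge of $E_j\cap\Esc(\CC)$.
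\end{enumerate}
\end{enumerate}
\end{algo}

An edge of weight $1$ belongs to $H$ and so does not escape $\CC$. Hence weights never exceed $1$. During a life, a level receives no new edges.

\begin{claim}\label{clm:good}
There is $\Lambda=O(N\log n)$ such that, with high probability, in every round all estimates satisfy Proposition~\ref{prop:est} and $w(E_j\cap\Esc(\CC))\le\Lambda$ for all $j\ge1$.
\end{claim}

\begin{proof}
Condition on everything before the round, including the choices of the adversary. There are at most $(N+1)^N$ covers. Take $\Lambda=N\ln(N+1)+a\ln n$ for a large constant $a$. By~\eqref{eq:miss}, with probability $1-n^{-a}$ the sample of level $j$ contains an escaping edge for every cover whose escaping edges in $E_j$ weigh more than $\Lambda$. The computed cover has no escaping edge in $H$, so it is not one of these. The estimates also use fresh randomness.

In $x$ chunks, level $j$ starts at most $x/W_j$ lives. So there are at most $\sum_jTx/W_j\le kx$ scans, and at most $(k+1)x+1$ rounds. A union bound over rounds and levels finishes the proof.
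\end{proof}

We assume the event of Claim~\ref{clm:good} from now on.

\begin{claim}\label{clm:correct}
Every returned matching is a valid answer to Problem~\ref{prob}.
\end{claim}

\begin{proof}
This is clear in Step 2(a). In Step 2(b), we have $|M|<b$ and $\mu(E_j\cap\Esc(\CC))\le2(\tilde\mu_j+r)<\eps b/k$ for each $j\ge1$. No edge of $E_0$ escapes. By~\eqref{eq:cover}, $\mu(G)\le(1+\eps)|M|+\eps b\le|M|+2\eps b$.
\end{proof}

\begin{claim}\label{clm:abort}
If $T\ge256L\,\Gamma_k$, the algorithm does not abort.
\end{claim}

\begin{proof}
Let $\CC_1,\dots,\CC_t$ be the covers of the rounds that choose level $j$ in Step 2(c) during one life. Each has value at most $(1+\eps)b\le2b$. In the $i$-th of these rounds, $E_j\cap\Esc(\CC_i)$ contains a matching $P_i$ of size at least $r$. An edge of $P_i$ has been in $E_j$ since the life began, so it was doubled for each earlier cover that it escapes. There are therefore at most $L$ such covers. Lemma~\ref{lem:ors} gives $t\le256L\,\Gamma_k$, whereas an abort requires $t=T+1$.
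\end{proof}

\begin{claim}\label{clm:time}
Processing $x$ chunks takes $xs\cdot TR\cdot\poly(\log n/\eps)$ time.
\end{claim}

\begin{proof}
For $j<k$, level $j$ holds only edges inserted since the last multiple of $W_{j+1}$ chunks. Also $|E_k|\le N^2\le W_{k+1}s$ by the choice of $R$. Thus $|E_j|\le W_{j+1}s$ for all $j$.

A life of level $j$ involves one rebuild and at most $T$ scans. Over its at most $x/W_j$ lives, these cost
\[
O\big((x/W_j)\cdot T\cdot W_{j+1}s\cdot\log n\big)=O(xs\cdot TR\log n).
\]

A level starts its life with total weight at most $1$, and each scan adds at most $\Lambda$. So each round has $|H|\le TRs+k(T\Lambda+L+2)$. Moreover $N\le64s/\eps^2$ and $\eta\ge\eps^2/(256k)$, and an adjacency query to $E_j\cap\Esc(\CC)$ takes $O(\log n)$ time. Hence Steps 2(a) and 2(b) take $s\cdot TR\cdot\poly(\log n/\eps)$ time per round. There are at most $(k+1)x+1$ rounds.
\end{proof}

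\subsection{Choosing the Parameters}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
List the $O(\log^2n)$ pairs $(k,T)$ with $1\le k\le\log n$ and $T\le2^{12}n^3$ a power of two, in nondecreasing order of $TR$. Run Algorithm~\ref{alg} with the first pair. When a run aborts, start a run with the next pair and feed it the current edges as insertions, padded to whole chunks. Skip Step 2 for all but the last of these chunks. Such a replay is at most twice as long as the update sequence so far, and Claims~\ref{clm:good}--\ref{clm:time} still apply.

Fix any $k$. Since $1\le\Gamma_k\le n^2$, the list contains a pair $(k,T)$ with $256L\,\Gamma_k\le T\le512L\,\Gamma_k$. By Claim~\ref{clm:abort} we never move past it. By Claim~\ref{clm:time}, the amortized time over all runs is at most $\poly(\log n/\eps)$ times the value $TR$ of this pair. As $N^2/s\le64n/\eps^2$,
\[
TR\le T+T^{\frac k{k+1}}\big(64n/\eps^2\big)^{\frac1{k+1}}.
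\]
Counting edges gives $\ORS(n,\delta n)\le n/\delta$, so $T\le n\cdot\poly(\log n/\eps)$. Both terms are therefore at most $n^{1/(k+1)}\,\Gamma_k^{k/(k+1)}\cdot\poly(\log n/\eps)$.
\end{proof}

\section{The Fully Dynamic Matching Algorithm}

We can now prove Result~\ref{res:alg}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\eps\in(0,1)$, maintains a $(1-\eps)$-approximate maximum matching of a fully dynamic $n$-vertex graph in amortized update time
\[
\poly(\log n/\eps)\cdot\min_{1\le k\le\log n}\;n^{\frac1{k+1}}\cdot\ORS\Big(n,\frac{\eps n}{2^{19}k}\Big)^{\frac k{k+1}}.
\]
Over any polynomial number of updates, both guarantees hold with high probability against an adaptive adversary.
\end{theorem}

The reduction to Problem~\ref{prob} is the vertex contraction of~\cite{AKLY16,CCE16}, in the form that Kiss~\cite{Kis22} gave for adaptive adversaries. We include the argument, since using it as a black box would cost another factor $\eps$ in the density.

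\begin{proof}
We obtain a $(1-10\eps)$-approximation for $\eps\le1/10$. Replacing $\eps$ by $\eps/10$ then gives the theorem.

\paragraph{Contraction.} For each power of two $b\le n$, let $N=\min(n,\lceil32b/\eps\rceil)$. If $N=n$, use only the identity map $h$ on $V$. Otherwise use $J=\lceil(a+2)\log n/\eps\rceil$ independent random maps $h:V\to[N]$, for a large constant $a$; their values can be drawn when first needed. Let $G_h$ be the simple graph with an edge $h(u)h(v)$ for each edge $uv$ of $G$ with $h(u)\ne h(v)$. We store the preimages of each edge. Every matching of $G_h$ lifts to a matching of $G$.

We claim that, with high probability, for every matching $M$ on $V$ with at most $b$ edges, some $h$ is injective on the endpoints of at least $|M|-\eps b$ of its edges. Reveal $h$ on $V(M)$ one vertex at a time. Each vertex collides with an earlier one with conditional probability at most $2b/N\le\eps/16$. So the probability of at least $s=\lceil\eps b\rceil$ collisions is at most
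\[
\binom{2b}s(\eps/16)^s\le(e/8)^s\le2^{-\eps b}.
\]
If there are fewer, discard the edges with a colliding endpoint. All $J$ maps fail with probability at most $n^{-(a+2)b}$, and there are at most $n^{2b}$ choices of $M$. This proves the claim. It concerns all matchings on $V$ at once, so the adversary cannot affect it.

\paragraph{The algorithm.} For each $b$ and $h$, run Lemma~\ref{lem:key} on $G_h$. Each update of $G$ counts as one update of $G_h$, possibly one that does nothing. Lift the matching returned after each chunk, and drop its edges as they are deleted. Fewer than $\eps b$ updates have occurred since the last chunk. Each of them can raise $\mu(G_h)$ by one or shrink the lifted matching by one, but not both. So the lifted matching always has size at least $\min(\mu(G_h),b)-3\eps b$.

If $G$ is nonempty, consider the $b$ with $\mu(G)\le b<2\mu(G)$. Some $h$ has $\mu(G)-\eps b\le\mu(G_h)\le b$. Its lifted matching has size at least $\mu(G)-4\eps b\ge(1-8\eps)\mu(G)$. There are $O(\log^2n/\eps)$ instances, so the total time is as claimed.

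To hold one explicit output, copy the largest lifted matching $M$, drop its edges as they are deleted, and copy again after $\lfloor\eps|M|\rfloor+1$ updates. If the optimum was $\mu_0$ at the time of copying, then the additive error stays at most $9\eps\mu_0$ and the optimum stays at least $(1-\eps)\mu_0$. This is a $(1-10\eps)$-approximation. Copying costs $\poly(\log n/\eps)$ amortized time.
\end{proof}

\section{Reducing to a Single Density}

This section proves Results~\ref{res:amp} and~\ref{res:single}.

\begin{theorem}\label{thm:amp}
For every $c\in(0,1/4)$ there is a constant $C_c$ such that, for all $n\ge2$ and $\delta\in(0,1/2]$, some $N$ with $n\le N\le n^{C_c/\delta}$ satisfies
\[
\RS(N,cN)\ge\ORS(n,\delta n).
\]
The RS graph can be taken to be bipartite with equal sides.
\end{theorem}

An \textbf{$(n,t,\rho)$-system} consists of disjoint sets $V_L,V_R$ of size $n$ and matchings $M_1,\dots,M_t\subseteq V_L\times V_R$, each with at least $\rho n$ edges. Let $A_i\subseteq V_L$ and $B_i\subseteq V_R$ be the sets of endpoints of $M_i$. We say that $M_j$ \textbf{avoids} $M_i$ if $M_j\cap(A_i\times B_i)=\emptyset$. The system is \textbf{ordered} if this holds for all $j>i$, and \textbf{induced} if it holds for all $j\ne i$.

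Let $U=V_L\cup V_R$, and let $g_i:U\to\{0,1\}$ be the indicator of $(V_L\setminus A_i)\cup B_i$. These labels have three immediate properties.
\begin{enumerate}
\item[(P1)] If $(u,v)\in M_i$, then $g_i(u)=0$ and $g_i(v)=1$.
\item[(P2)] If $M_j$ avoids $M_i$ and $(u,v)\in M_j$, then $g_i(v)\le g_i(u)$.
\item[(P3)] Exactly half of the elements of $U\setminus V(M_i)$ have $g_i=1$.
\end{enumerate}

\subsection{Reaching a Constant Density}

\begin{lemma}\label{lem:mod}
If there is an ordered $(n,t,\rho)$-system, then there is an ordered $((2n)^m,t,1/10)$-system, where $m=\lceil1/\rho\rceil$.
\end{lemma}

\begin{proof}
The new sides are two copies of $U^m$. Put $h_i(x)=\sum_{a=1}^mg_i(x_a)$. Call $x\in U^m$ \emph{movable} for $i$ if it has a coordinate in $V(M_i)$ and the first such coordinate is in $A_i$. Let $x^+$ be obtained by replacing that coordinate with its mate in $M_i$. The map $x\mapsto x^+$ is injective, and $h_i(x^+)=h_i(x)+1$ by (P1).

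The movable tuples form at least a $(1-(1-\rho)^m)/2\ge(1-1/e)/2$ fraction of $U^m$. Let $q_i$ be the most common value of $h_i\bmod3$ among them. Let $M_i'$ consist of the pairs $(x,x^+)$ with $h_i(x)\equiv q_i\pmod3$. This is a matching with at least $(1-1/e)|U|^m/6\ge|U|^m/10$ edges.

Modulo $3$, the left endpoints of $M_i'$ have $h_i\equiv q_i$ and its right endpoints have $h_i\equiv q_i+1$. If $j>i$, an edge $(x,y)\in M_j'$ changes one coordinate along an edge of $M_j$. By (P2), $h_i(y)-h_i(x)\in\{-1,0\}$, which is not $1$ modulo $3$. So $M_j'$ avoids $M_i'$.
\end{proof}

The next lemma is the two-factor case of Pratt's product.

\begin{lemma}[\cite{Pra26}]\label{lem:pratt}
If there is an ordered $(n,t,\rho)$-system, then there is an induced $(n^2,t,\rho^2)$-system.
\end{lemma}

\begin{proof}
On the sides $V_L^2$ and $V_R^2$, let $M_i'$ consist of all $((u,u'),(v,v'))$ with $(u,v)\in M_i$ and $(u',v')\in M_{t+1-i}$. Then $M_j'$ avoids $M_i'$ because of the first coordinate if $j>i$, and because of the second if $j<i$.
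\end{proof}

\subsection{Approaching the Threshold}

\begin{lemma}\label{lem:mono}
For every $\eta>0$ there is an integer $m$ such that, if there is an induced $(n,t,1/100)$-system, then there is an induced $((2n)^m,t,1/2-\eta)$-system.
\end{lemma}

We first show that a monotone function has a matching between its zeros and ones that is as large as their numbers permit.

\begin{claim}\label{clm:hall}
Let $f:\{0,1\}^\ell\to\{0,1\}$ be monotone, and equal to $1$ on a fraction $p$ of the cube. There are $\min(p,1-p)\,2^\ell$ disjoint pairs $(x,y)$ with $x\le y$, $f(x)=0$, and $f(y)=1$.
\end{claim}

\begin{proof}
We may assume $0<p<1$. Let $X\subseteq f^{-1}(0)$ and let $Y$ be its upward closure. The possible partners of $X$ are the elements of $Y\cap f^{-1}(1)$. By Proposition~\ref{prop:harris}, this set has size at least $p|Y|$. Hence
\[
|Y\cap f^{-1}(1)|\ge\frac p{1-p}\,|Y\cap f^{-1}(0)|\ge\frac p{1-p}\,|X|.
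\]
By the deficiency form of Hall's theorem, there is a matching of size at least $\min(1,\frac p{1-p})\cdot|f^{-1}(0)|=\min(p,1-p)\,2^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Choose $d$ with $0.996^{d}\le4\eta^2$, and let $m=3^d$. Let $F:\{0,1\}^m\to\{0,1\}$ be the recursive majority-of-three function of depth $d$. The new sides are two copies of $U^m$. Put $F_i(x)=F(g_i(x_1),\dots,g_i(x_m))$.

\paragraph{The matchings.} Fix $i$. Partition $U$ into the edges of $M_i$ and singletons. Products of these classes partition $U^m$ into \emph{cells}. By (P1), the labels $g_i$ identify each cell with a Boolean cube, whose dimension is the number of its factors that are edges. On this cube $F_i$ is monotone, and $x\le y$ means that for each $a$ either $x_a=y_a$ or $(x_a,y_a)\in M_i$. Apply Claim~\ref{clm:hall} in every cell, and let $M_i'$ be the set of all resulting pairs. It is a matching from $F_i^{-1}(0)$ in the left copy to $F_i^{-1}(1)$ in the right copy.

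\paragraph{They are induced.} Let $j\ne i$ and $(x,y)\in M_j'$. Each coordinate either stays fixed or moves along an edge of $M_j$. By (P2), $g_i(y_a)\le g_i(x_a)$ for all $a$, so $F_i(y)\le F_i(x)$ by monotonicity. Therefore $M_j'$ avoids $M_i'$.

\paragraph{They are large.} Choose $x\in U^m$ uniformly, let $p$ be the fraction of ones of $F_i$ in its cell, and choose $x'$ uniformly in the same cell. Then
\[
\frac{|M_i'|}{|U|^m}=\Ex\min(p,1-p)\ge\frac12-\frac12\sqrt{\Ex(1-2p)^2},\qquad
\Ex(1-2p)^2=\Ex\big[(-1)^{F_i(x)+F_i(x')}\big].
\]
The pairs $(g_i(x_a),g_i(x_a'))$ are independent and identically distributed over $a$. With probability $|M_i|/n\ge1/100$, such a pair consists of two independent uniform bits. Otherwise, by (P3), it consists of two copies of one uniform bit. In $\pm1$ notation, it is thus a pair of uniform signs with correlation in $[0,0.99]$.

The majority of three signs is $(z_1+z_2+z_3-z_1z_2z_3)/2$. So one layer of majority turns three independent pairs of uniform signs with correlation $\kappa$ into a pair of uniform signs with correlation $(3\kappa+\kappa^3)/4$. For $\kappa\in[0,0.99]$, this lies in $[0,0.996\kappa]$. After $d$ layers we get $\Ex(1-2p)^2\le0.996^d\le4\eta^2$. Hence $|M_i'|\ge(1/2-\eta)|U|^m$.
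\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Let $t=\ORS(n,\delta n)$; we may assume $t\ge1$. The bipartite double cover of an extremal ORS graph is an ordered $(n,t,\delta)$-system. Apply Lemmas~\ref{lem:mod}, \ref{lem:pratt}, and~\ref{lem:mono} in turn, the last with $\eta=1/2-2c$. We obtain an induced $(n',t,2c)$-system with
\[
n'=\big(2\,(2n)^{2\lceil1/\delta\rceil}\big)^m,
\]
where $m$ depends only on $c$. This is a bipartite RS graph on $N=2n'\le n^{C_c/\delta}$ vertices with $t$ matchings, each of size at least $2cn'=cN$.
\end{proof}

\subsection{The Update Time in Terms of One Exponent}

\begin{corollary}\label{cor:single}
Fix $c\in(0,1/4)$ and let $\alpha=\sup_{N\ge n}\log\RS(N,cN)/\log N$. The algorithm of Theorem~\ref{thm:main} has amortized update time
\[
n^{O_c(\sqrt{\alpha/\eps})}\cdot\poly(\log n/\eps).
\]
In particular, if $\RS(N,cN)=N^{o(1)}$ for this one value of $c$, then the update time is $n^{o(1)}$ for every fixed $\eps>0$.
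\end{corollary}

\begin{proof}
The bound $\ORS(n,\delta n)\le n/\delta$ shows that the update time is always at most $n\cdot\poly(\log n/\eps)$. This settles the case $\alpha>\eps$. Otherwise let $k=\lfloor\min(\sqrt{\eps/\alpha},\log n)\rfloor\ge1$. Then $n^{1/(k+1)}\le2n^{\sqrt{\alpha/\eps}}$. Theorem~\ref{thm:amp} with $\delta=\eps/(2^{19}k)$ gives
\[
\ORS(n,\delta n)\le N^{\alpha}\le n^{2^{19}C_c\,k\alpha/\eps}\le n^{2^{19}C_c\sqrt{\alpha/\eps}}.
\]
Substituting both bounds into Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
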